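\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRR}{\mathrm{R}}
\newcommand{\WWW}{\mathrm{W}}
\newcommand{\SSS}{\mathrm{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\gt}{\widetilde{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}

\title[The Warped Product Theorem for Generalized Quasi--Einstein Manifolds]
{The Warped Product Theorem for Generalized Quasi--Einstein Manifolds:\\
a Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Catino states that a solution of
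$\Ric+\nabla^2f-\mu\,df\otimes df=\lambda g$ with harmonic Weyl tensor and zero
radial Weyl curvature is a warped product with $(n-1)$--dimensional Einstein fibers
near each regular point of $f$. We show, by complete examples in every dimension
$n\geq3$, that this is false for an arbitrary function $\mu$. Away from the
conformally Einstein case $\mu\equiv\frac{1}{2-n}$, we prove that the conclusion holds
if and only if $d\mu\wedge df=0$. The proof rests on one pointwise identity and uses
no conformal change and no splitting theorem.
\end{abstract}

\maketitle

\section{Introduction}

Several extensions of the Einstein condition can be studied through a single equation.
Following Catino~\cite{catino}, a complete Riemannian manifold $(M^n,g)$, $n\geq3$, is
called {\em generalized quasi--Einstein} when
\begin{equation}\label{gqe}
\Ric+\nabla^2f-\mu\,df\otimes df=\lambda g
\end{equation}
for some $f,\mu,\lambda\in C^\infty(M)$. Taking $\mu=0$ gives the gradient Ricci
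almost solitons of~\cite{prrs}, which are gradient Ricci solitons if $\lambda$ is
constant. Taking both $\mu$ and $\lambda$ constant gives the quasi--Einstein
manifolds.

\medskip

We write $\langle\cdot,\cdot\rangle$ for $g$ and
$\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ for the curvature, a sign opposite to
that of~\cite{catino}. If $\RRR$ is the scalar curvature, the Schouten tensor
$\SSS=\frac{1}{n-2}\big(\Ric-\frac{\RRR}{2(n-1)}\,g\big)$ satisfies
$\Ric=(n-2)\SSS+(\tr\SSS)\,g$. We regard $\SSS$ as a self--adjoint endomorphism. The
Weyl tensor $\WWW$ is the totally trace--free term in
\begin{equation}\label{weyl}
\Rm(X,Y)Z=\WWW(X,Y)Z+\langle Y,Z\rangle\SSS X-\langle X,Z\rangle\SSS Y
+\langle\SSS Y,Z\rangle X-\langle\SSS X,Z\rangle Y\,.
\end{equation}
For $n\geq4$, it is called {\em harmonic} if $\dv\WWW=0$. For $n=3$, where $\WWW=0$,
the term means that $g$ is locally conformally flat, as in~\cite{catino}.

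\medskip

Theorem~1.1 of~\cite{catino} asserts that, if $\WWW$ is harmonic and
$\WWW(\nabla f,\cdot,\cdot,\cdot)=0$, then every regular point of $f$ has a
neighborhood which is a warped product with $(n-1)$--dimensional Einstein fibers.
{\em In this generality the assertion is false}, so it cannot be proved as stated. We
prove the following corrected form, which determines exactly when the conclusion
holds, outside one degenerate case.

\begin{teo}\label{main}
Suppose that $(M^n,g)$, $n\geq3$, satisfies~\eqref{gqe}, that $\WWW$ is harmonic and
that $\WWW(\nabla f,\cdot,\cdot,\cdot)=0$. Let $p$ be a regular point of $f$, and
assume that $\mu\neq\frac{1}{2-n}$ on a dense subset of a neighborhood of $p$. Then
the level sets of $f$ are totally umbilic and Einstein near $p$, and the following
conditions are equivalent:
\begin{enumerate}
\item[(i)] $d\mu\wedge df=0$ near $p$;
\item[(ii)] near $p$, the metric $g$ is a warped product with $(n-1)$--dimensional
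Einstein fibers.
\end{enumerate}
When they hold, the level sets of $f$ can be taken as the fibers.
\end{teo}

\begin{rem}
Neither condition on $\mu$ can be dropped. The Appendix gives two complete, locally
conformally flat solutions of~\eqref{gqe}, with $f$ nonconstant, for which (ii) fails
at every point. The first is compact and has $\mu\equiv\frac{1}{2-n}$. This is the
degenerate case, in which~\eqref{gqe} only says that $e^{-\frac{2}{n-2}f}g$ is
Einstein; it is already set apart in~\cite{cmmr}, and later
in~\cite{bgg,cmamori,horacio}. The second example has $\mu>0$ and violates (i).
\end{rem}

\begin{rem}
For constant $\mu$ and $\lambda$, results of this type go back
to~\cite{caochen,catman} for solitons and to~\cite{cmmr,hpw} for quasi--Einstein
manifolds. The argument in~\cite{catino} uses the conformal transformation law of the
Cotton tensor, the structure theory of Codazzi tensors with two eigenvalues, and a
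quoted result on warped products with harmonic Weyl tensor.
Hor\'acio~\cite[Proposition~3]{horacio} gives another argument when $g$ is already
known to be a multiply warped product over an interval, with $f,\mu,\lambda$ functions
on the base.

The proof closest to ours is that of Brozos-V\'azquez, Garc\'ia-R\'io and
Gavino-Fern\'andez~\cite{bgg}, for locally conformally flat metrics and constant
$\mu,\lambda$. From it, and from Fern\'andez-L\'opez and Garc\'ia-R\'io~\cite{fg}, we
take the idea of computing $\Rm(X,Y)\nabla f$ in two ways. In~\cite{bgg} a formula for
$\nabla\RRR$ is derived first and used to show that $\nabla f$ is a Ricci eigenvector.
Umbilicity is a further computation, and three quoted results on twisted and warped
products finish the proof. Our simplification is to compare the two expressions
{\em modulo the plane spanned by $X$ and $Y$}. All terms involving $\lambda$ and
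$\RRR$ then disappear, and the single identity~\eqref{key} remains. After that we need
only the classical Gauss and Codazzi computations for an umbilic hypersurface.
\end{rem}

Both conditions on $\mu$ hold when it is a constant different from $\frac{1}{2-n}$. In
particular, the case $\mu=0$, which is the one applied to solitons and almost solitons
in~\cite{catino}, needs no correction.

\begin{cor}\label{const}
Suppose that $(M^n,g)$, $n\geq3$, satisfies~\eqref{gqe} with a constant
$\mu\neq\frac{1}{2-n}$ and any function $\lambda$. If $\WWW$ is harmonic and
$\WWW(\nabla f,\cdot,\cdot,\cdot)=0$, then $g$ is a warped product with
$(n-1)$--dimensional Einstein fibers near every regular point of $f$. The fibers have
constant sectional curvature if $\WWW=0$ or $n=4$.
\end{cor}

\section{Proof of Theorem~\ref{main}}

Take the divergence of~\eqref{weyl} and use the contracted Bianchi identities
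$(\dv\Rm)(X,Y,Z)=(\nabla_X\Ric)(Y,Z)-(\nabla_Y\Ric)(X,Z)$ and $\dv\SSS=d\tr\SSS$. This
gives the standard formula
$(\dv\WWW)(X,Y,Z)=(n-3)\langle(\nabla_X\SSS)Y-(\nabla_Y\SSS)X,Z\rangle$. Thus
harmonicity of $\WWW$ means
\begin{equation}\label{cod}
(\nabla_X\SSS)Y=(\nabla_Y\SSS)X\,,
\end{equation}
which for $n=3$ is the classical criterion for local conformal flatness. With
$\rho=\lambda-\tr\SSS$, equation~\eqref{gqe} and the radial condition on $\WWW$ read
\begin{align}
\nabla_X\nabla f&=-(n-2)\SSS X+X(f)\,\mu\nabla f+\rho X\,,\label{hess}\\
\Rm(X,Y)\nabla f&=Y(f)\,\SSS X-X(f)\,\SSS Y
+\langle\SSS Y,\nabla f\rangle X-\langle\SSS X,\nabla f\rangle Y\,.\label{rad}
\end{align}
Set $a=\mu+\frac{1}{n-2}$. We work in a neighborhood of $p$ in which $\nabla f\neq0$
and $\{a\neq0\}$ is dense. We put $\nu=\nabla f/|\nabla f|$ and call a vector
{\em tangential} if it is orthogonal to $\nu$.

\medskip

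\noindent{\em Step 1. The basic identity.}
Differentiate~\eqref{hess} and antisymmetrize. The terms containing $\nabla\SSS$ cancel
by~\eqref{cod}, which leaves
\[
\Rm(X,Y)\nabla f=Y(f)\,\nabla_X(\mu\nabla f)-X(f)\,\nabla_Y(\mu\nabla f)
+X(\rho)Y-Y(\rho)X\,.
\]
Let $X\neq0$ be tangential, so that $X(f)=0$ and
$\SSS X=\frac{1}{n-2}(\rho X-\nabla_X\nabla f)$. Subtracting~\eqref{rad}, we find
\[
Y(f)\,\nabla_X(a\nabla f)\in\spn\{X,Y\}\qquad\text{for every }Y.
\]
As $n\geq3$, there is a tangential $Z\neq0$ orthogonal to $X$. The choices $Y=\nu$ and
$Y=\nu+Z$ place $\nabla_X(a\nabla f)$ in two planes which meet in the line $\RR X$. A
linear map that sends each vector to a multiple of itself is scalar. Hence, at each
point, there is a number $c$ such that
\begin{equation}\label{key}
\nabla_X(a\nabla f)=cX\qquad\text{for all tangential }X.
\end{equation}

\medskip

\noindent{\em Step 2. The level sets.}
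From now on $X,Y,Z$ are tangential vector fields, so $[X,Y]$ is tangential too. The
tangential part of~\eqref{key} is $a|\nabla f|\nabla_X\nu=cX$. Therefore, on
$\{a\neq0\}$ and then everywhere by continuity,
\begin{equation}\label{umb}
\nabla_X\nu=\kappa X\,,\qquad\kappa=\tfrac{1}{n-1}\dv\nu\,,
\end{equation}
that is, the level sets are totally umbilic. With
$\sigma=\frac{1}{n-2}(\rho-\kappa|\nabla f|)$, equation~\eqref{hess} becomes
\begin{equation}\label{sch}
\SSS X=\sigma X+\beta(X)\,\nu\,,\qquad\beta(X)=-\tfrac{1}{n-2}\,X(|\nabla f|)\,.
\end{equation}
Insert~\eqref{umb} and~\eqref{sch} in~\eqref{rad}, divided by $|\nabla f|$, and in the
tangential part of~\eqref{cod}. We get, respectively,
\[
X(\kappa)Y-Y(\kappa)X=\beta(Y)X-\beta(X)Y\,,\qquad
X(\sigma)Y-Y(\sigma)X=\kappa\beta(X)Y-\kappa\beta(Y)X\,.
\]
Taking $X$ and $Y$ linearly independent gives
\begin{equation}\label{der}
X(\kappa)=-\beta(X)\,,\qquad X(\sigma)=\kappa\beta(X)\,,
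\end{equation}
so $2\sigma+\kappa^2$ is locally constant on each level set $\Sigma$. By~\eqref{weyl}
and the Gauss equation,
\begin{equation}\label{gauss}
\Rm^\Sigma(X,Y)Z=\WWW(X,Y)Z
+(2\sigma+\kappa^2)\big(\langle Y,Z\rangle X-\langle X,Z\rangle Y\big)\,.
\end{equation}
Since $\WWW$ is trace--free and $\WWW(\nu,\cdot,\cdot,\cdot)=0$, its trace over
$T\Sigma$ vanishes. Hence $\Ric^\Sigma=(n-2)(2\sigma+\kappa^2)\,g|_\Sigma$, and
$\Sigma$ is Einstein.

\medskip

\noindent{\em Step 3. The equivalence.}
The normal part of~\eqref{key} is $X(a|\nabla f|)=0$, that is,
\[
|\nabla f|\,X(\mu)=(n-2)\,a\,\beta(X)\,.
\]
As $\{a\neq0\}$ is dense, (i) holds if and only if $\beta=0$ near $p$.

Suppose that $\beta=0$ near $p$. By~\eqref{sch} and~\eqref{der}, both
$\nu(f)=|\nabla f|$ and $\kappa$ are functions of $f$ near $p$. So the flow of $\nu$
carries level sets to level sets. It identifies a neighborhood of $p$ with
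$(-\varepsilon,\varepsilon)\times\Sigma$, where $\Sigma$ is a piece of the level set
through $p$, in such a way that $\nu=\partial_r$, $f=f(r)$ and $g=dr^2+g_r$.
Now~\eqref{umb} says that $\partial_rg_r=2\kappa(r)\,g_r$, whence
\[
g=dr^2+e^{2\int_0^r\kappa}\,g_0\,.
\]
The metric $g_0$ is Einstein by Step~2, and (ii) follows.

Conversely, assume (ii), with fibers not necessarily related to $f$. In a warped
product with Einstein fibers, the Ricci endomorphism acts as a scalar on the tangent
spaces of the fibers~\cite[Proposition~9.106]{besse}. Thus $\SSS$ has at most two
distinct eigenvalues at each point near $p$. Suppose that $\beta\neq0$ at such a point,
and let $e$ be a unit tangential vector orthogonal to $\ker\beta\subset\nu^\perp$.
By~\eqref{sch}, the self--adjoint map $\SSS-\sigma\,\mathrm{Id}$ vanishes on
$\ker\beta$, which has dimension $n-2\geq1$. On $\spn\{e,\nu\}$ its matrix is
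\[
\begin{pmatrix}0&\beta(e)\\ \beta(e)&*\end{pmatrix},
\]
with negative determinant. So this map has a zero, a positive and a negative
eigenvalue, a contradiction. Hence $\beta=0$ near $p$, and Theorem~\ref{main} is
proved.\qed

\medskip

Corollary~\ref{const} follows at once. Its last assertion comes from~\eqref{gauss} if
$\WWW=0$, and from the fact that Einstein three--manifolds have constant curvature if
$n=4$.

\section*{Appendix}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We construct two counterexamples to~\cite[Theorem~1.1]{catino} in each dimension
$n\geq3$. Both are locally conformally flat, so they satisfy the two hypotheses on
$\WWW$.

Let $\delta$ and $D^2$ be the Euclidean metric and Hessian, and write $\sim$ for
equality up to a function times $\delta$. For $g=v^{-2}\delta$, the usual conformal
formulas~\cite[Theorem~1.159]{besse} give
\[
\Ric\sim(n-2)\,v^{-1}D^2v\,,\qquad
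\nabla^2f\sim D^2f+v^{-1}(dv\otimes df+df\otimes dv)\,.
\]
Given positive functions $h$ and $q$, take $v=hq$ and $f=-(n-2)\log h$. Adding the two
formulas, we obtain
\begin{equation}\label{ex}
\Ric+\nabla^2f+\tfrac{1}{n-2}\,df\otimes df\sim(n-2)\,q^{-1}D^2q\,.
\end{equation}

\medskip

\noindent{\bf Example 1.} With $q=1$, formula~\eqref{ex} shows that {\em every} metric
$h^{-2}\delta$ solves~\eqref{gqe} with $\mu=\frac{1}{2-n}$ and some smooth $\lambda$.
On the torus $\RR^n/(2\pi\mathbb{Z})^n$, choose $h=3+\cos x_1+\cos x_2$. Then
$D^2h=\mathrm{diag}(-\cos x_1,-\cos x_2,0,\dots,0)$, so $\Ric$ has three distinct
eigenvalues on a dense set. As recalled in Step~3, a warped product with
$(n-1)$--dimensional Einstein fibers has at most two. Hence (ii) fails at every point,
although (i) holds and the regular points of $f$ are dense.

\medskip

\noindent{\bf Example 2.} On $M=\{(t,x)\in\RR\times\RR^{n-1}:|x|<1\}$, choose
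\[
h=2+\tanh t\,,\qquad q=1-|x|^2\,,\qquad
g=\frac{dt^2+|dx|^2}{(2+\tanh t)^2\,(1-|x|^2)^2}\,.
\]
This metric is complete, because $9g\geq dt^2+q^{-2}|dx|^2$, the product of a line and
a hyperbolic space. The form $df=-(n-2)(h'/h)\,dt$ never vanishes, and
$D^2q\sim2\,dt\otimes dt$. By~\eqref{ex}, equation~\eqref{gqe} holds with some smooth
$\lambda$ and
\[
\mu=\frac{1}{n-2}\Big(\frac{2h^2}{q\,(h')^2}-1\Big)>0\,.
\]
Since $d\mu\wedge df\neq0$ wherever $x\neq0$, Theorem~\ref{main} shows that (ii) fails
at every point. This can also be checked directly. For $x\neq0$ the form
\[
D^2v+2h\,\delta=(h''q+2h)\,dt\otimes dt+h'\,(dt\otimes dq+dq\otimes dt)
\]
is indefinite of rank two, so $\Ric$ has three distinct eigenvalues there.

\medskip

The examples locate two gaps in the argument of~\cite{catino}. That argument studies
the Schouten eigenvalues $\sigma_1$ (normal to the level sets) and $\sigma_2$ (tangent
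to them) of $\gt=e^{-\frac{2}{n-2}f}g$, which here equals $q^{-2}\delta$. First, it
treats only the points where $\sigma_1\neq\sigma_2$, and Example~1 has none. Second, it
deduces that $\sigma_1$ is constant on the level sets from the formula
$\widetilde{\mathrm{H}}=\partial_1\sigma_2/(\sigma_1-\sigma_2)$ for their mean
curvature. In Example~2 we have $\widetilde{\mathrm{H}}=0$ and $\sigma_2=-2$, while
$\sigma_1=-2|x|^2$. For general Codazzi tensors this phenomenon was found by
Merton~\cite{merton}, whose examples, like this $\gt$, are foliated by totally geodesic
hypersurfaces; see also~\cite{cmm}.

\end{document}
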